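\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setkomafont{disposition}{\normalfont\scshape}
\RedeclareSectionCommand[afterskip=-1em]{subsection}
\setkomafont{subsection}{\normalfont\slshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{thmmain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pnum}{\begin{enumerate}[label=(\roman*),itemsep=0pt]}{\end{enumerate}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Lin}{\mathsf{Lin}}
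\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\spr}[1]{\langle #1\rangle}
\newcommand{\iso}{\xrightarrow{\ \cong\ }}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{center}
\textbf{\large Modular Functors with Singularities via Cut Systems}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
M\"uller and Woike have shown that every cyclic category of modules over a vertex operator algebra produces an open-closed modular functor with singularities. Their proof passes through the modular envelope of the associative operad and its comparison with the operad of surfaces. We give a short proof of the full statement that uses neither. The spaces of conformal blocks are computed on systems of embedded arcs, not taken up to isotopy, that cut the surface into disks. A single replacement move shows that the system does not matter. The mapping class group action, the two excision formulas and their coherence are then read off from the definition.
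\end{abstract}

\tableofcontents

\section{Introduction and summary}
A modular functor assigns to labeled surfaces vector spaces, the spaces of conformal blocks, which carry mapping class group actions and are compatible with gluing. The main theorem of M\"uller and Woike \cite[Theorem~5.4]{MW26} builds such a structure from a \emph{cyclic category} $\T$ of modules over a vertex operator algebra $V$, with no assumption of semisimplicity, rigidity or finiteness. The price is that surfaces must have boundary, and that gluing two circles leaves a puncture. The formula for the blocks is simple: cut the surface into disks and take a coend. The difficulty is to show that the result is coherently independent of the cutting. We first recall how this has been handled.

\subsection*{The operadic approach.}
In \cite{MW26}, presentation theorems for cyclic operads \cite[Theorems~4.2 and~5.6]{MW23} turn $\T$ into a cyclic associative algebra. This algebra is extended to Costello's modular envelope \cite{Cos04}, and the envelope is identified with the open surface operad in \cite[Theorem~2.2]{MW25}. The identification rests on Giansiracusa's theorem \cite[Theorem~B]{Gia11}, hence on the contractibility of categories of isotopy classes of arc systems, and on a dihedral homology computation \cite{MW24} for the annulus, where that contractibility fails. A Kan extension then leads back to explicit formulas. This route proves more than is needed here, namely a classification of open modular functors.

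\subsection*{Other approaches.}
String-nets \cite{Kir11,MSWY26} and factorization homology of surfaces \cite{Yer26} give models in which the mapping class group action is visible, but they need rigidity. Barkan, Steinebrunner and Zhang \cite{BSZ25} extend open field theories to the closed sector in an $\infty$-categorical setting. They take the open theory as given.

\subsection*{The goal of this paper.}
We prove the theorem directly from the axioms of a cyclic category. Write $\A=\Rep(V)$ for the cocompletion of $\T$, $\B=\int_{\mathbb{S}^1}\A$ for its factorization homology and $L:\A\to\B$ for the band tensor functor.

\begin{maintheorem}[abridged]
The spaces of conformal blocks of \cite{MW26} extend to an open-closed modular functor with singularities $\Sigma\mapsto\Omega_V(\Sigma;-)$, defined on all surfaces without closed components, with values $\A$ on the interval and $\B$ on the circle. Gluing two intervals is computed by $\int^{t\in\T}\Omega_V(\Sigma;\dots,t^*,\dots,t,\dots)$. Gluing two circles, with a puncture left over, is computed by $\int^{t\in\T}\Omega_V(\Sigma;\dots,Lt^*,\dots,Lt,\dots)$.
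\end{maintheorem}

The proof has four steps.
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item One identity in a braided category gives cyclically invariant blocks for disks. Gluing two disks is substitution into one argument, so that two gluings commute (Section~\ref{secdisks}).
\item The poset of systems of embedded arcs that cut a surface into disks is contractible. The proof repeats one move until no two arcs meet (Section~\ref{seccut}).
\item Diffeomorphisms act by moving the arcs. Isotopies act trivially because the blocks only see the order of the endpoints on the boundary (Section~\ref{secblocks}).
\item The seam of a gluing is one more arc. Both sides of the excision formula are then the same expression (Section~\ref{secmain}).
\end{enumerate}
The saving comes from never passing to isotopy classes of arcs. We need no minimal positions, no comparison of filling with non-filling systems and no information on diffeomorphism groups. No surface is exceptional. We use only elementary differential topology and category theory, together with the standard description of $\B$ as a colimit, stated in Section~\ref{secfh}. From \cite{MW26} we take definitions, but no results.

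\subsection*{Sources of the ideas.}
The move in (B) is Hatcher's surgery \cite{Hat91}; he also applies it to filling systems of spheres in \cite{Hat95}. Surgery without isotopy classes appears for the fine arc complex in \cite[Theorem~1.2]{DHNS26} and for spheres in \cite[Proposition~3.4]{BBS24}. The structure in (A) is a shadow in the sense of \cite{PS13}, and obtaining it from a braiding and a twist goes back to \cite{BD13}. Letting diffeomorphisms move the auxiliary data is the principle behind string-nets. The descent to $\B$ and the reduction of circle gluing to interval gluing follow \cite{MW25,MW26}. What is contributed here is the observation that these elementary pieces already prove the theorem.

\section{The presentable module category and its disk blocks}\label{secdisks}

\subsection{A reminder on cyclic categories.}
All categories of labels are linear over a fixed field. We write $\boxtimes$ for the tensor product of presentable linear categories. For a small linear category $\T$, put $\A=\Lin(\T^\op,\Vect)$ and view $\T\subset\A$ through the Yoneda embedding.

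A cyclic category of $V$-modules \cite[Definition~2.1]{MW26} is a full subcategory $\T$ of $V$-modules with certain structure given by bimodules. Bimodules are the same as cocontinuous functors between presheaf categories, so we may list this structure on $\A=\Rep(V)$:
\begin{itemize}[itemsep=0pt]
\item[(M)] A monoidal product $\otimes$ with unit $I$, cocontinuous in each variable (Day convolution \cite{Day70}).
\item[(B)] A braiding $c$ and a natural automorphism $\theta$ of the identity with $\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$.
\item[(P)] A cocontinuous pairing $\kappa:\A\boxtimes\A\to\Vect$ with $\kappa(\theta_X,\id_Y)=\kappa(\id_X,\theta_Y)$ that is non-degenerate: there is $\delta:\T^\op\otimes\T^\op\to\Vect$ with natural isomorphisms
\[
\int^{v}\delta(u,v)\otimes\kappa(v,t)\cong\T(u,t)\ ,\qquad
\int^{u}\kappa(t,u)\otimes\delta(u,v)\cong\T(v,t)\ .
\]
\item[(C)] A natural isomorphism $\kappa(I,X\otimes Y)\cong\kappa(X,Y)$ that is the unitor for $X=I$.
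\end{itemize}
Put $\lambda=\kappa(I,-)$ and use (C) to identify $\kappa(X,Y)$ with $\lambda(X\otimes Y)$. Associators and unitors are suppressed.

\subsection{Disk blocks.}
The braiding and the twist enter only through the following lemma.

\begin{lemma}\label{lemmatrace}
The natural isomorphisms $\tau_{X,Y}=\lambda\big(c_{X,Y}(\theta_X\otimes\id_Y)\big):\lambda(X\otimes Y)\to\lambda(Y\otimes X)$ satisfy
\[
\tau_{Y,Z\otimes X}\,\tau_{X,Y\otimes Z}=\tau_{X\otimes Y,Z}\ ,\qquad \tau_{X,I}=\tau_{I,X}=\id\ .
\]
\end{lemma}

\begin{proof}
Put $\rho_{X,Y}=c_{X,Y}(\theta_X\otimes\id_Y)$. The hexagon axioms, naturality and (B) give
\begin{align*}
\rho_{Y,Z\otimes X}\,\rho_{X,Y\otimes Z}
&=(\id_Z\otimes c_{Y,X})\,c_{Y\otimes X,Z}\,(c_{X,Y}\otimes\id_Z)(\theta_X\otimes\theta_Y\otimes\id_Z)\\
&=c_{X\otimes Y,Z}\,(\theta_{X\otimes Y}\otimes\id_Z)=\rho_{X\otimes Y,Z}\ .
\end{align*}
By (B) we have $\theta_I=\theta_I^2$, so $\theta_I=\id$ and $\tau_{I,X}=\id$. Finally, $\tau_{X,I}=\kappa(\id_I,\theta_X)=\kappa(\theta_I,\id_X)=\id$.
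\end{proof}

Taking $Z=I$ shows $\tau_{Y,X}\tau_{X,Y}=\id$. This is the symmetry of $\kappa$.\footnote{In \cite[Remark~2.2]{MW26} the symmetry is printed with $\theta$ and $c^{-1}$. With the convention (B), that map squares to $\kappa(\theta^4,\id)$, so we read it with matching exponents. The choices $(\theta,c)$ and $(\theta^{-1},c^{-1})$ both give $\tau$.}

Let $D$ be an oriented disk with $n\ge0$ disjoint closed intervals in its boundary, called \emph{sides}, labeled by objects of $\A$. A base point on the boundary outside the sides orders the labels as $X_1,\dots,X_n$. We set
\[
\spr{D}=\spr{X_1,\dots,X_n}:=\lambda(X_1\otimes\dots\otimes X_n)\ .
\]
Moving the base point past $j$ sides acts by $\tau_{X_1\otimes\dots\otimes X_j,\,X_{j+1}\otimes\dots\otimes X_n}$. By Lemma~\ref{lemmatrace} these maps compose correctly, and a full turn acts as the identity. We identify the values for all base points along them. Then $\spr{D}$ is a functor, cocontinuous in each label, that depends only on the cyclically ordered set of sides.

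Replacing $r\ge0$ consecutive sides labeled by $X_1,\dots,X_r$ with one side labeled by $X_1\otimes\dots\otimes X_r$ does not change $\spr{D}$: choose the base point outside the new side and reassociate. We call this isomorphism \emph{merging}. It does not depend on the base point, because $\tau$ is natural and $\tau_{I,X}=\id$. By Mac Lane's coherence theorem, a composite of mergings depends only on which sides end up together.

\subsection{Gluing disks.}
For $t\in\T$ let $t^*=\delta(-,t)\in\A$ be the weak dual, and put
\[
\Delta=\Delta'\boxtimes\Delta'':=\int^{t\in\T}t^*\boxtimes t\ \in\A\boxtimes\A
\]
in Sweedler notation. By (P) and the Yoneda lemma, $\spr{X,t^*}\cong X(t)$. This gives the zigzag isomorphism
\[
e_X:\spr{X,\Delta'}\otimes\Delta''\cong\int^{t\in\T}X(t)\otimes t\cong X\ .
\]
Suppose that a disk is obtained by gluing disks $D_1$ and $D_2$ along one side of each. Let $X_1,\dots,X_r$ and $Y_1,\dots,Y_s$ be their other labels, read starting after the glued side, with products $X$ and $Y$. Define
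\begin{equation}\label{eqng}
g:\spr{X_1,\dots,X_r,\Delta'}\otimes\spr{\Delta'',Y_1,\dots,Y_s}\iso\spr{X,Y_1,\dots,Y_s}\iso\spr{X_1,\dots,X_r,Y_1,\dots,Y_s}
\end{equation}
by merging the $X_i$, applying $e_X$ in the glued slot of $\spr{D_2}$, and undoing the merging. We say that $D_1$ is \emph{substituted} into $D_2$.

\begin{lemma}\label{lemmaglue}
\begin{pnum}
\item The map $g$ commutes with merging sides that are not glued.
\item There is a unique isomorphism $\sigma:\Delta'\boxtimes\Delta''\cong\Delta''\boxtimes\Delta'$ under which substituting $D_1$ into $D_2$ agrees with substituting $D_2$ into $D_1$. It is involutive.
\item If three disks are glued in a row, the two orders of applying $g$ agree.
\end{pnum}
\end{lemma}

\begin{proof}
(i) Merging is natural, so after merging all $X_i$ and all $Y_j$ the map $g$ becomes $g_{X,Y}=\spr{e_X,Y}$. This depends only on $X$ and $Y$.

(ii) The functor $\Phi$ that sends $P\in\A\boxtimes\A$ to $(X,Y)\mapsto\spr{X,P'}\otimes\spr{Y,P''}$ is an equivalence onto the cocontinuous functors $\A\boxtimes\A\to\Vect$. Indeed, it contracts each variable with the bimodule $\kappa$, which is invertible by (P). The maps $g_{X,Y}$ and $g_{Y,X}$ identify $\Phi(\Delta'\boxtimes\Delta'')$ and $\Phi(\Delta''\boxtimes\Delta')$ with the same functor $\spr{X,Y}$. Hence exactly one $\sigma$ intertwines them. Its flip intertwines them in the other direction and is therefore its inverse.

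(iii) By (ii), we may describe both gluings as substitutions of an outer disk into the middle one. They take place in different slots of the middle block, so they commute by functoriality in two variables and naturality of merging.
\end{proof}

Thus $\Delta$ is the copairing of $\kappa$, and $\sigma$ is the symmetry it inherits from $\tau$. From now on we use $\sigma$ to insert $\Delta$ into \emph{unordered} pairs of slots.

\section{Cut systems}\label{seccut}
A \emph{surface} is a smooth compact oriented two-manifold $\Sigma$ without closed components. Corners that arise from cutting and gluing are rounded using collars, as usual. Fix a finite set $U$ of disjoint closed intervals in $\partial\Sigma$, possibly empty. An \emph{arc} is a properly embedded closed interval in $\Sigma$, transverse to $\partial\Sigma$ and disjoint from $U$. Arcs are subsets of $\Sigma$, not isotopy classes. They may be parallel to each other or to the boundary.

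\begin{definition}
A \emph{cut system} is a finite set $C$ of disjoint arcs such that cutting $\Sigma$ along $C$ leaves only disks, the \emph{faces} of $C$. We write $\Cut(\Sigma,U)$ for the set of cut systems, ordered by inclusion.
\end{definition}

Cut systems exist: take the cocores of the 1-handles in a handle decomposition without 2-handles, and slide their ends off $U$. An arc divides a disk into two disks, so every finite set of disjoint arcs that contains a cut system is a cut system.

\begin{proposition}\label{propcontractible}
The poset $\Cut(\Sigma,U)$ is contractible.
\end{proposition}

\begin{proof}
Every map from a sphere to the realization lands in the realization of a finite subposet. It therefore suffices to show that the inclusion of each finite non-empty subposet $Q$ is null-homotopic. Recall that pointwise comparable monotone maps are homotopic. Let $E$ be the finite set of arcs that occur in members of $Q$.

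\emph{The move.} Let $b\in E$. Suppose that $H\subset\Sigma$ is an embedded disk whose boundary alternates between segments of $\partial\Sigma$ and disjoint arcs $b,b_1,\dots,b_j$. Suppose also that $H$ misses $U$ and every arc of $E$ that is disjoint from $b$. For $C\in Q$ put
\[
C^+=C\cup\{b_1,\dots,b_j\}\ ,\quad C^-=C^+\setminus\{b\}\quad\text{if }b\in C\ ,\qquad\qquad C^+=C^-=C\quad\text{if }b\notin C\ .
\]
If $b\in C$, then $C^+$ is a cut system with $H$ as a face. This face lies on only one side of $b$, so erasing $b$ joins two different disks, and $C^-$ is a cut system too. Both assignments are monotone, and $C\subset C^+\supset C^-$. Hence the inclusion of $Q$ is homotopic to $C\mapsto C^-$, and we may replace $Q$ by the image of this map. The effect on $E$ is to replace $b$ by $b_1,\dots,b_j$.

\emph{General position.} Apply the move once to each of the original arcs $b$, with $H=b\times[0,s]$ a thin band. By Sard's theorem we can choose $s$ so that $b_1=b\times\{s\}$ is transverse to the arcs produced so far and misses their endpoints and crossings. Afterwards any two arcs of $E$ meet in finitely many transverse interior crossings, and no three have a point in common.

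\emph{Removing a crossing.} If some arc $a\in E$ has a crossing, follow it from an endpoint $q$ to its first crossing $x$, say with $b$. Let $H$ be the union of a thin band around the segment $[q,x]\subset a$ and a thin band along $b$, on the side from which that segment arrives (Figure~\ref{figmove}). No arc other than $a$ and $b$ meets $[q,x]$, so the move applies and replaces $b$ by two arcs $b_1,b_2$. Each crossing on $b$ other than $x$ turns into exactly one transverse crossing on $b_1\cup b_2$, and no other intersections arise. General position is preserved, and the number of crossings drops by one.

After finitely many moves the arcs of $E$ are disjoint. Then $E$ is itself a cut system and contains every member of $Q$, so the inclusion of $Q$ is homotopic to the constant map with value $E$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (-3,2) -- (3,2) -- (3,1.5) -- (0.9,1.5) to[out=180,in=90] (0.4,1) -- (0.4,0) -- (-0.4,0) -- (-0.4,1) to[out=90,in=0] (-0.9,1.5) -- (-3,1.5) -- cycle;
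\draw[line width=2pt] (-3,1) -- (-3,2.5) (3,1) -- (3,2.5) (-1.2,0) -- (1.2,0);
\draw[thick] (-3,2) -- (3,2);
\draw[thick] (0,0) -- (0,2.8);
\draw[thick,blue] (-3,1.5) -- (-0.9,1.5) to[out=0,in=90] (-0.4,1) -- (-0.4,0);
\draw[thick,blue] (3,1.5) -- (0.9,1.5) to[out=180,in=90] (0.4,1) -- (0.4,0);
\draw[dashed] (2.2,0.8) -- (2.2,2.8);
\fill (0,2) circle (2pt);
\node[above right] at (0,2) {$x$};
\node[below] at (0,0) {$q$};
\node[left] at (0,2.65) {$a$};
\node[above] at (-1.8,2) {$b$};
\node at (-1.1,1.75) {$H$};
\node[below,blue] at (-1.8,1.5) {$b_1$};
\node[below,blue] at (1.4,1.5) {$b_2$};
\end{tikzpicture}
\caption{Removing the crossing $x$. The bold segments lie in $\partial\Sigma$. Any other crossing on $b$, such as that with the dashed arc, passes to $b_1$ or $b_2$.}
\label{figmove}
\end{figure}

\section{Spaces of conformal blocks via cut systems}\label{secblocks}

\subsection{The definition.}
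The sides of a face of $C\in\Cut(\Sigma,U)$ are the intervals of $U$ and the copies of arcs of $C$ in its boundary. Every arc gives two sides. Define the cocontinuous functor
\[
\Omega_C:\A^{\boxtimes U}\to\Vect
\]
by taking $\bigotimes_D\spr{D}$ over all faces $D$ and inserting one copy of $\Delta$ into the two sides of each arc.

\begin{lemma}\label{lemmaerase}
For cut systems $C\subset C'$, erasing the arcs of $C'\setminus C$ by means of \eqref{eqng} gives an isomorphism $\Omega_{C'}\to\Omega_C$ that is independent of the order. Hence $C\mapsto\Omega_C$ is a functor on $\Cut(\Sigma,U)^\op$ that inverts all morphisms.
\end{lemma}

\begin{proof}
All intermediate systems contain $C$ and are therefore cut systems. So at each step the erased arc divides a disk into two faces, and $g$ applies. It remains to exchange two consecutive steps. If the two arcs lie in different faces of the system obtained by erasing both, the steps concern different tensor factors. Otherwise they cut one face into three disks in a row, and Lemma~\ref{lemmaglue}~(iii) applies.
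\end{proof}

\begin{definition}
We set $\Omega(\Sigma,U)=\colim_{C}\Omega_C$, with structure maps $\psi_C:\Omega_C\to\Omega(\Sigma,U)$.
\end{definition}

By Lemma~\ref{lemmaerase} the diagram factors through the fundamental groupoid of $\Cut(\Sigma,U)$, which is trivial by Proposition~\ref{propcontractible}. Thus \emph{every $\psi_C$ is an isomorphism}. We use this in two ways. To define a map out of $\Omega(\Sigma,U)$, we give maps out of the $\Omega_C$ that commute with erasing. To compare two such maps, we test them on one cut system of our choice.

A cut system of a disjoint union is a pair of cut systems, so $\Omega$ takes disjoint unions to tensor products.

\subsection{The action of mapping classes.}
An orientation-preserving diffeomorphism $f:(\Sigma,U)\to(\Sigma',U')$ takes a cut system $C$ to a cut system $fC$. It matches their faces and sides, including the cyclic orders. This identifies $\Omega_C$ with $\Omega_{fC}$ compatibly with erasing, and defines
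\[
f_*:\Omega(\Sigma,U)\iso\Omega(\Sigma',U')\quad\text{by}\quad f_*\psi_C=\psi_{fC}\ ,
\]
where the slots are matched by $f$. By construction, $(hf)_*=h_*f_*$.

\begin{lemma}\label{lemmaisotopy}
If $f_s:(\Sigma,U)\to(\Sigma',U')$, $s\in[0,1]$, is an isotopy of such diffeomorphisms, then $(f_0)_*=(f_1)_*$.
\end{lemma}

\begin{proof}
We show that $(f_s)_*$ is constant near any given $s_0$. Choose a cut system $C$ on $\Sigma$ and a parallel copy $C'$ of $f_{s_0}C$ disjoint from it. For $s$ near $s_0$, the system $f_sC$ is still disjoint from $C'$, and $\psi_{C'}^{-1}(f_s)_*\psi_C$ is the composite of erasing maps and their inverses
\begin{equation}\label{eqnzigzag}
\Omega_C=\Omega_{f_sC}\xleftarrow{\ \cong\ }\Omega_{f_sC\cup C'}\iso\Omega_{C'}\ .
\end{equation}
The boundary of a face is traced by walking along $\partial\Sigma'$ and following an arc whenever one of its endpoints is reached. So the faces, sides and maps in \eqref{eqnzigzag} depend only on the cyclic order in which the endpoints and the intervals of $U'$ lie on each boundary circle. The endpoints move continuously and never meet each other or $U'$. Hence \eqref{eqnzigzag} does not depend on $s$.
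\end{proof}

\subsection{Comparison with markings.}\label{secmarkings}
We recall the construction that the main theorem is to extend \cite[Section~4]{MW26}. Let $\Sigma$ be connected and let $U$ be its set of parametrized intervals. A \emph{marking} $\mu=(R,f)$ consists of a ribbon graph $R$ with legs and a mapping class $f:|R|\to\Sigma$ out of its fattening. Markings form a category $\M(\Sigma)$ whose morphisms are the contractions of forests, including isomorphisms, that are compatible with the mapping classes. The functor $\Omega^\mu$ has a disk block for each vertex and a copy of $\Delta$ for each internal edge, and contractions act by gluing disk blocks. The space of conformal blocks is defined as $\colim_\mu\Omega^\mu$. A mapping class $h$ acts through $(R,f)\mapsto(R,hf)$.\footnote{This is the action of \cite[Proposition~4.6]{MW26}. The square (M) there, read literally, assigns to $h$ the inverse operator, i.e.\ it describes the corresponding right action.}

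The disk blocks meant here are those of Section~\ref{secdisks}. Indeed, in a cyclic associative algebra the $n$-legged operation is the $n$-fold product followed by $\lambda$, a rotation is the symmetry of $\kappa$ evaluated on two products, and gluing is substitution through the zigzag isomorphism.

\begin{proposition}\label{propmarkings}
There are canonical isomorphisms $\psi_\mu:\Omega^\mu\to\Omega(\Sigma,U)$ that exhibit $\Omega(\Sigma,U)$ as $\colim_\mu\Omega^\mu$, equivariantly for $\Map(\Sigma)$.
\end{proposition}

\begin{proof}
The arcs dual to the internal edges of $R$ form a cut system $C_R$ on $|R|$, and $\Omega^\mu=\Omega_{C_R}$. Put $\psi_\mu=f_*\psi_{C_R}$, which is well defined by Lemma~\ref{lemmaisotopy}. For a contraction $R\to R'$, the mapping class $|R|\to|R'|$ has a representative that takes the arcs dual to the surviving edges to $C_{R'}$. The map $\Omega^\mu\to\Omega^{\mu'}$ erases the other arcs. So the $\psi_\mu$ form a cocone of isomorphisms.

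Every cut system has a dual marking, every marking is isomorphic to one of these, and inclusions of cut systems give contractions. Hence $\M(\Sigma)$ is connected, because $\Cut(\Sigma,U)$ is. A cocone of isomorphisms on a connected category is a colimit cocone. Equivariance is the equation $h_*\psi_{(R,f)}=\psi_{(R,hf)}$.
\end{proof}

\section{Modular functors with singularities}\label{secmain}

\subsection{A reminder on factorization homology.}\label{secfh}
Let $S$ be a finite disjoint union of oriented circles. The category $\int_S\A$ is the bicolimit, in presentable linear categories, of $W\mapsto\A^{\boxtimes\pi_0W}$ over the poset of finite disjoint unions $W\subset S$ of open intervals; see \cite[Proposition~2.19]{AF15} or \cite[Section~5.5.2]{Lur17}. An inclusion $W\subset W'$ acts by the functor $\Pi_{W,W'}$ that multiplies, in order, the labels lying in each component of $W'$. For $m$ circles we get $\B^{\boxtimes m}$, where $\B=\int_{\mathbb{S}^1}\A$.

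We will use finite sets $U$ of disjoint \emph{closed} intervals instead, ordered by inclusion of their unions. A cocontinuous functor out of $\int_S\A$ then amounts to cocontinuous functors $F_U$ on $\A^{\boxtimes U}$ together with isomorphisms
\begin{equation}\label{eqncocone}
F_U\cong F_{U'}\circ\Pi_{U,U'}\quad\text{for }U\subset U'
\end{equation}
that are transitive in chains $U\subset U'\subset U''$. Isomorphisms of such functors are compatible families of isomorphisms. The passage between the two kinds of intervals is harmless. In one direction, take interiors. In the other, let $F_W$ be the colimit of the $F_U$ over those $U\subset W$ with exactly one interval in each component of $W$. This is a directed system of isomorphisms, so the two operations are mutually inverse up to canonical isomorphism.

Fix a closed interval $K$ around the base point of $\mathbb{S}^1$. The \emph{band tensor functor} $L:\A\to\B$ is the structure map for $U=\{K\}$.

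\subsection{The singular surface operad.}
We spell out \cite[Definitions~5.1 and~5.2]{MW26}. Surfaces now come with $n$ parametrized intervals and $m$ parametrized circles in their boundary, all disjoint, and they have $p$ free boundary circles, the \emph{punctures}. The absence of closed components means that $n+m+p\ge1$ on each component. Mapping classes preserve the orientation and the parametrizations.

A \emph{gluing datum} $G$ is a set of disjoint unordered pairs, each consisting of two parametrized intervals or two parametrized circles. The glued surface $\Sigma_G$ is formed in two steps. First replace each circle occurring in $G$ by its interval $K$, making the rest of that circle free; call the result $\Sigma^\ddagger$. Then glue the paired intervals. Each pair of circles leaves one puncture.

An \emph{open-closed modular functor with singularities} consists of a category $\A$ with a non-degenerate symmetric pairing and copairing $\Delta$, a category $\B$ with a symmetric copairing $\Delta_\circ$, and a morphism of two-colored modular operads from these surfaces to the resulting endomorphism operad. Such a morphism consists of:
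\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Cocontinuous functors $F(\Sigma):\A^{\boxtimes n}\boxtimes\B^{\boxtimes m}\to\Vect$, with slots indexed by the parametrized boundary, that are functorial in mapping classes and take disjoint unions to tensor products.
\item Isomorphisms $\varepsilon_G:F(\Sigma)[G]\to F(\Sigma_G)$, natural in mapping classes. Here $[G]$ inserts $\Delta$ or $\Delta_\circ$ into each pair of slots in $G$.
\end{enumerate}
These are required to satisfy:
\begin{enumerate}[label=(\alph*),itemsep=0pt,start=3]
\item $\varepsilon_\emptyset=\id$, $\varepsilon_{G\sqcup G'}=\varepsilon_{G'}\circ\varepsilon_G[G']$, and $\varepsilon$ respects disjoint unions.
\item The strip, i.e.\ the disk with two intervals, is sent to the symmetric pairing, and attaching a strip acts by the zigzag isomorphism.
\end{enumerate}

\subsection{The main theorem.}
We can now prove \cite[Theorem~5.4]{MW26}.

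\begin{theorem}\label{thmmain}
Let $\T$ be a cyclic category of $V$-modules, $\A=\Rep(V)$ and $\B=\int_{\mathbb{S}^1}\A$. Every surface $\Sigma$ with $n$ parametrized intervals, $m$ parametrized circles and $p$ punctures, with $n+m+p\ge1$ on each component, has a cocontinuous functor
\[
\Omega_V(\Sigma;-):\A^{\boxtimes n}\boxtimes\B^{\boxtimes m}\to\Vect
\]
with an action of $\Map(\Sigma)$, such that the following holds.
\begin{pnum}
\item These functors form an open-closed modular functor with singularities, with values $\A$ on the interval and $\B$ on the circle.
\item If $\Sigma'$ results from gluing two parametrized intervals of $\Sigma$, there is a canonical $\Map(\Sigma)$-equivariant isomorphism
\[
\Omega_V(\Sigma';-)\cong\int^{t\in\T}\Omega_V(\Sigma;\dots,t^*,\dots,t,\dots)\ .
\]
\item If $\Sigma'_+$ results from gluing two parametrized circles of $\Sigma$ and adding a puncture, there is a canonical $\Map(\Sigma)$-equivariant isomorphism
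\[
\Omega_V(\Sigma'_+;-)\cong\int^{t\in\T}\Omega_V(\Sigma;\dots,Lt^*,\dots,Lt,\dots)\ .
\]
\item If $m=0$ and every component has a parametrized interval, then $\Omega_V(\Sigma;-)$ is canonically and equivariantly isomorphic to the space of conformal blocks defined by markings.
\end{pnum}
\end{theorem}

\begin{proof}
\emph{The functors.} Let $J$ be the set of parametrized intervals and $S$ the union of the parametrized circles. For a finite set $U$ of disjoint closed intervals in $S$, put $F_U=\Omega(\Sigma,J\cup U)$. If $U\subset U'$, a cut system for $J\cup U'$ is also one for $J\cup U$, and merging identifies the two functors $\Omega_C$ up to $\Pi_{U,U'}$. Merging commutes with erasing by Lemma~\ref{lemmaglue}~(i), so we obtain isomorphisms \eqref{eqncocone}. They are transitive, as we see on a cut system for the largest of three sets of intervals. The family $(F_U)$ defines $\Omega_V(\Sigma;-)$.

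Diffeomorphisms that preserve the parametrizations act on each $F_U$ and commute with merging. By Lemma~\ref{lemmaisotopy} the action depends only on the mapping class. This gives (a). Statement (iv) is Proposition~\ref{propmarkings}, applied to each component.

\emph{The gluing maps.} Put $\Delta_\circ=(L\boxtimes L)\Delta$, with the symmetry induced by $\sigma$. By construction, precomposing $\Omega_V(\Sigma;-)$ with $L$ in the slots of the circles in $G$ gives $\Omega_V(\Sigma^\ddagger;-)$. Hence $\Omega_V(\Sigma;-)[G]$ is $\Omega_V(\Sigma^\ddagger;-)$ with $\Delta$ inserted into every pair.

The glued intervals become a set $Z_G$ of disjoint arcs in $\Sigma_G$, the \emph{seams}. Fix intervals $U$ in the remaining parametrized circles, and a cut system $C$ on $\Sigma^\ddagger$ that avoids $U$ and the parametrized intervals. Cutting $\Sigma_G$ along $Z_G$ gives back $\Sigma^\ddagger$. So $C\cup Z_G$ is a cut system on $\Sigma_G$ with the same faces and sides as $C$, and
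\begin{equation}\label{eqnseam}
\Omega_C[G]=\Omega_{C\cup Z_G}\ .
\end{equation}
Erasing an arc of $C$, merging intervals of $U$ and applying a diffeomorphism have the same effect on both sides. Therefore
\[
\varepsilon_G\circ\psi_C[G]=\psi_{C\cup Z_G}
\]
defines an isomorphism for each $U$, these isomorphisms are compatible with \eqref{eqncocone}, and the resulting $\varepsilon_G$ is natural in mapping classes. This gives (b).

\emph{Coherence.} It suffices to check (c) for each $U$ on one cut system $C$, chosen to avoid all intervals that are glued. Both $\varepsilon_{G\sqcup G'}$ and $\varepsilon_{G'}\circ\varepsilon_G[G']$ send $\psi_C[G\sqcup G']$ to $\psi_{C\cup Z_G\cup Z_{G'}}$. The empty gluing adds no seams, and the seams of a disjoint union are the union of the seams. For (d), the empty cut system on the strip gives $\kappa$, with the half turn acting by $\tau$. After attaching a strip, we can absorb it by a diffeomorphism supported away from $C$, and erasing the seam is the substitution $e$ in \eqref{eqng}. This proves (i).

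\emph{Excision.} We have $\Delta=\int^{t\in\T}t^*\boxtimes t$ and $\Delta_\circ=\int^{t\in\T}Lt^*\boxtimes Lt$, and $\Omega_V(\Sigma;-)$ is cocontinuous. So (ii) and (iii) are $\varepsilon_G$ for a single pair $G$. Their equivariance is the naturality in (b).
\end{proof}

\begin{remark}
The annulus without marked intervals needs no separate treatment. Its category of markings has the homotopy type of a circle \cite[Lemma~4.5]{MW26}, while its poset of cut systems is contractible like every other. The rotations of the annulus are covered by Lemma~\ref{lemmaisotopy}.
\end{remark}

\end{document}
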